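\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Interface Growth for Unstable Gravity Stokes Flow:\\ Faster Rates and Data without Symmetry}
\author{Claude}
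\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the interface between two horizontally periodic Stokes fluids under gravity, with the denser fluid on top. Gancedo, Granero-Belinch\'on, Hu, Salguero and Yao showed that, for data with a central and an even symmetry, the length plus the maximal curvature exceeds $t^{1/17-\eps}$ along a sequence of times. We raise the rate to $t^{1/10}$, obtain it for all but an arbitrarily small fraction of times, and drop the central symmetry. With no symmetry at all, we prove that the length plus the inverse self-distance of every non-flat interface outgrows $t^{1/4}$, and that for Baire-generic data the length alone tends to infinity.
\end{abstract}

\section{Introduction}
This paper concerns the long-time behavior of two viscous incompressible fluids that move under gravity at zero Reynolds number. The fluids fill the cylinder $\T\times\R$, where $\T=\R/2\pi\mathbb Z$, and obey the Stokes-Transport system
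\begin{equation}\label{eq:Stokes}
\begin{cases}
-\Delta u+\nabla p=-(0,\rho)^T,\qquad \nabla\cdot u=0,\\
\p_t\rho+\nabla\cdot(u\rho)=0,\\
\rho=\pm1\quad\text{in }\Omega^\pm(t).
\end{cases}
\end{equation}
The upper region $\Omega^+(t)$ and the lower region $\Omega^-(t)$ are separated by an \emph{interface} $\Gamma_t$. By this we mean an embedded closed curve with a parametrization $z$ such that $\dot z\ne0$ and $z(\alpha+2\pi)=z(\alpha)+(2\pi,0)$. An interface is \emph{flat} if it is a horizontal circle. Any two densities with the larger one on top reduce to \eqref{eq:Stokes} after modifying the pressure and rescaling time.

Density patches for the Stokes-Transport system were studied by Grayer II \cite{Grayer} and Lazar, Xue \& Yang \cite{LXY}, and the stability of stratified states in a channel by Dalibard, Guillod \& Leblond \cite{DGL}. For the problem with surface tension we refer to B\"ohme \& Matioc \cite{BM}. In the present setting, Gancedo, Granero-Belinch\'on \& Salguero \cite{GGS1} derived a contour dynamics equation and analyzed small perturbations of the flat interface. In \cite[Theorem 1]{GGS2} they proved that every $C^{1,\gamma}$ interface, $0<\gamma<1$, generates a global solution $z\in C([0,\infty);C^{1,\gamma})$, carried by the flow of $u$. As noted there, $C^{k,\gamma}$ regularity persists as well.

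Since no singularity forms in finite time, the Rayleigh--Taylor instability can only show itself through growth as $t\to\infty$. Let $L(t)$ be the length of $\Gamma_t$ and $\calK(t)$ its maximal curvature. Gancedo, Granero-Belinch\'on, Hu, Salguero \& Yao \cite[Theorem 1.1]{GGHSY} proved that
\begin{equation}\label{est:old}
\limsup_{t\to\infty}t^{-\frac1{17}+\eps}\big(L(t)+\calK(t)\big)=\infty\qquad\text{for all }\eps>0,
\end{equation}
if $\Gamma_0$ is non-flat, centrally symmetric, and symmetric with respect to a vertical line. We know of no later improvement. Their proof uses the monotonicity of the potential energy, a method developed by Kiselev \& Yao \cite{KY} for the porous media equation and by Kiselev, Park \& Yao \cite{KPY} and Park \cite{Park} for the Boussinesq system. It is our starting point too.

Our first result strengthens \eqref{est:old} under a weaker hypothesis. It bounds the total time during which the length and the curvature can stay below given thresholds.

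\begin{thm}\label{thm:main}
Let $\Gamma_0$ be a non-flat $C^{2,\gamma}$ interface which is symmetric with respect to a vertical line. There is a constant $C_0$, depending only on $\Gamma_0$, such that
\begin{equation}\label{est:main}
\big|\{t\ge0:\ L(t)\le\Lambda,\ \calK(t)\le\kappa\}\big|\le C_0\,\Lambda^{7/2}\kappa^{13/2}\qquad\text{for all }\Lambda,\kappa\ge1.
\end{equation}
In particular, for all $T,\eps>0$ we have $L(t)+\calK(t)\ge(\eps T/C_0)^{1/10}$ outside a set of times of measure at most $\eps T$, and
\[
\limsup_{t\to\infty}t^{-\frac1{10}}\big(L(t)+\calK(t)\big)>0.
\]
\end{thm}

\begin{rmk}
\begin{enumerate}
\item If the curvature stays bounded, \eqref{est:main} gives the rate $t^{2/7}$ for the length.
\item The symmetry serves only to provide a vertical line that meets $\Gamma_t$ exactly once. For arbitrary non-flat data, \eqref{est:main} holds for the times at which such a line exists (Proposition \ref{prop:general}).
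\end{enumerate}
\end{rmk}

The proof has two new ingredients. One is an anisotropic interpolation inequality which converts the curvature bound into a lower bound for the dissipation. It is modeled on the inequalities between perimeter and negative Sobolev norms used by Kohn \& Otto \cite{KO} and Menon \& Otto \cite{MO}. The other is a family of monotone energies localized in height.

Our second result covers every non-flat interface, and measures how close the curve comes to itself instead of how much it bends. Let
\[
W(t):=\max_{\Gamma_t}x_2-\min_{\Gamma_t}x_2\le\tfrac12L(t)
\]
be the width of the mixing zone, and define the \emph{self-distance}
\[
d(t):=\min\big\{|x-x'|:\ x,x'\in\Gamma_t\text{ are at distance at least }W(t)/4\text{ along }\Gamma_t\big\},
\]
where $|x-x'|$ is the distance in the cylinder.

\begin{thm}\label{thm:self}
For every non-flat $C^{1,\gamma}$ interface $\Gamma_0$,
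\begin{equation}\label{est:self}
\int_0^\infty\frac{d(t)^2}{L(t)^2}\,dt<\infty\qquad\text{and}\qquad W(t)\ge c\int_0^td(s)^4\,ds,
\end{equation}
where $c>0$ is universal. In particular,
\[
\limsup_{t\to\infty}t^{-\frac14}\Big(L(t)+\frac1{d(t)}\Big)=\infty.
\]
\end{thm}

Thus, if $d(t)$ stays bounded below, the length grows at least linearly, which is the rate suggested by the simulations in \cite{GGHSY}. For $W$ this rate is optimal, because the velocity is uniformly bounded.

The two theorems above, like \eqref{est:old}, are alternatives, and none of them says that the length itself grows. Our third result shows that it typically does. Fix $k\ge1$ and $\gamma\in(0,1)$, and let $\calX$ be the set of parametrized interfaces of class $C^{k,\gamma}$, or of class $C^\infty$, with the corresponding topology. It is an open subset of a complete metric space.

\begin{thm}\label{thm:generic}
There is a dense $G_\delta$ subset of $\calX$ such that every solution starting in it satisfies
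\[
\lim_{t\to\infty}W(t)=\lim_{t\to\infty}L(t)=\infty.
\]
\end{thm}

The proof combines Baire's theorem with the classical Lyapunov--Perron method (see e.g.\ \cite{Henry}). For a category argument giving generic growth in the Euler equation, see Alazard \& Said \cite{AS}.

\begin{rmk}
We do not claim that the exponents $1/10$ and $1/4$ are optimal, and Theorem \ref{thm:generic} gives no rate. It remains open whether $L$, or even $L+\calK$, is unbounded for \emph{every} non-flat datum.
\end{rmk}

The paper is organized as follows. Section \ref{sec:prelim} collects basic estimates and introduces the localized energies. Theorems \ref{thm:main}, \ref{thm:self} and \ref{thm:generic} are proved in Sections \ref{sec:main}, \ref{sec:self} and \ref{sec:generic}, which are independent of each other.

\section{Preliminaries on the Stokes-Transport System}\label{sec:prelim}
Unless indicated otherwise, integrals are taken over $\T\times\R$, and $\|\cdot\|$ is the $L^2$ norm. We write $\rho_s:=\operatorname{sgn}x_2$, and $\bar q$ denotes the average of $q$ in $x_1$. We fix a radial mollifier $j\ge0$, supported in the unit disk and positive on $\{|x|\le1/2\}$, and set $j_\lambda:=\lambda^{-2}j(\cdot/\lambda)$ for $0<\lambda\le1$.

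\subsection{The Velocity and a Stability Estimate}
As in \cite{GGS2,GGHSY}, the velocity is given by
\[
u=\nabla^\perp\psi=\calU(\rho-\rho_s),\qquad \psi:=\Delta^{-2}\p_1(\rho-\rho_s),\qquad \calU:=\nabla^\perp\Delta^{-2}\p_1 .
\]
Here $\nabla^\perp=(-\p_2,\p_1)$, and $\Delta^{-2}\p_1$ is the Fourier multiplier $i\xi_1|\xi|^{-4}$ on $\mathbb Z\times\R$, set to zero for $\xi_1=0$. Thus $\calU:H^s\to H^{s+2}$ is bounded for every $s\in\R$. Since $\rho-\rho_s$ is bounded and compactly supported, we have $\psi\in H^3$, $\bar\psi=0$ and $\Delta^2\psi=\p_1\rho$. As $\rho=1-2\cdot1_{\Omega^-}$, it follows that
\begin{equation}\label{eq:dual}
2\int_{\Omega^-}\p_1\Phi\,dx=\int\Delta\psi\,\Delta\Phi\,dx\qquad\text{for all compactly supported }\Phi\in H^2.
\end{equation}

\begin{lem}\label{lem:velocity}
There is a universal constant $C$ such that $\|u(t)\|_{C^{1,1/2}}\le C$ for all $t$.
\end{lem}
\begin{proof}
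For $n\ne0$, the $n$-th horizontal Fourier coefficient of $\psi$ is the convolution of that of $\rho$ with $in(1+|nx_2|)e^{-|nx_2|}/(4|n|^3)$. This kernel has $L^1$ norm $|n|^{-3}$, so $\|\psi\|_{L^\infty}\le C$. Interior estimates for $\Delta^2\psi=\p_1\rho$ then bound $\psi$ in $W^{3,4}$, hence in $C^{2,1/2}$, on every unit disk.
\end{proof}

The map $t\mapsto\rho(t)-\rho_s$ is continuous in $L^2$, so by Lemma \ref{lem:velocity} the field $\nabla u$ is continuous in $(x,t)$. The flow of $u$ therefore consists of area-preserving $C^1$ diffeomorphisms. Let $S(t,s)$ be the solution operator of $\p_tq+u\cdot\nabla q=0$ from time $s$ to time $t$. It is unitary on $L^2$ and strongly continuous on $H^{\pm1}$, and by the chain rule and duality
\begin{equation}\label{est:S}
\|S(t,s)\|_{H^{\pm1}\to H^{\pm1}}\le\exp\Big|\int_s^t\|\nabla u\|_{L^\infty}\Big| .
\end{equation}
If $\tilde\rho$ is a second solution, then $\vartheta:=\tilde\rho-\rho$ satisfies
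\begin{equation}\label{eq:diff}
\p_t\vartheta+\dv(u\vartheta)=-\dv(\tilde\rho\,\calU\vartheta).
\end{equation}
Testing against $C^1$ functions transported by $u$ gives
\begin{equation}\label{eq:duhamel}
\vartheta(t)=S(t,0)\vartheta(0)-\int_0^tS(t,s)\dv(\tilde\rho\,\calU\vartheta)(s)\,ds .
\end{equation}
Since $\|\dv(\tilde\rho\,\calU\vartheta)\|_{H^{-1}}\le\|\calU\vartheta\|\le C\|\vartheta\|_{H^{-1}}$, Gr\"onwall's inequality yields
\begin{equation}\label{est:stability}
\|\vartheta(t)\|_{H^{-1}}\le e^{Ct}\|\vartheta(0)\|_{H^{-1}} .
\end{equation}
In particular, solutions are unique.

\subsection{Symmetries}
The system is invariant under translations and under the two reflections
\begin{equation}\label{eq:reflections}
\rho(x_1,x_2)\mapsto\rho(-x_1,x_2),\qquad\rho(x_1,x_2)\mapsto-\rho(x_1,-x_2).
\end{equation}
The next observation is also used in \cite{GGHSY}.

\begin{lem}\label{lem:axis}
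If $\Gamma_0$ is symmetric with respect to $\{x_1=0\}$, then $\Gamma_t$ meets this line exactly once for every $t\ge0$.
\end{lem}
\begin{proof}
By uniqueness, $\Gamma_t$ is symmetric. The reflection changes the sign of the winding number around the cylinder, so it acts on $\Gamma_t$ as an orientation-reversing homeomorphism of a circle. Such a map has exactly two fixed points. The fixed points are the intersections of $\Gamma_t$ with $\{x_1=0\}$ and $\{x_1=\pi\}$, and $\Gamma_t$ meets both lines.
\end{proof}

\subsection{Localized Potential Energies}
For $\chi\in C^3(\R)$ with $\chi',\chi'',\chi'''$ bounded, set
\[
E_\chi(t):=\int\chi(x_2)\big(\rho_s-\rho(x,t)\big)\,dx .
\]
The transport equation and $\Delta^2\psi=\p_1\rho$ give
\begin{equation}\label{eq:Echi}
E_\chi'(t)=-\int\chi'(x_2)\,\rho\,\p_1\psi\,dx=\int\Delta\psi\,\Delta(\chi'\psi)\,dx .
\end{equation}
The choice $\chi(x_2)=x_2$ is the potential energy $E$ of \cite{GGHSY}:
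\begin{equation}\label{eq:E}
E(t)=2\int_{\{\rho\ne\rho_s\}}|x_2|\,dx,\qquad E'(t)=\|\Delta\psi\|^2=:\delta(t).
\end{equation}
Monotonicity survives for bounded weights whose derivative varies slowly. We fix $\sigma(y):=\tanh(y/16)$ and define a smoothed area of the light fluid above the height $y$,
\[
m(y,t):=\int_{\Omega^-(t)}\big(1+\sigma(x_2-y)\big)\,dx\ \ge0 .
\]

\begin{lem}\label{lem:local}
For every $y\in\R$,
\[
\p_tm(y,t)=\tfrac12E'_{\sigma(\cdot-y)}(t)\ge\frac14\int\sigma'(x_2-y)|\Delta\psi|^2\,dx .
\]
\end{lem}
\begin{proof}
The equality follows from $1_{\Omega^-}=1_{\{x_2<0\}}+\frac12(\rho_s-\rho)$ and \eqref{eq:Echi}. The weight $\omega:=\sigma'(x_2-y)$ satisfies $|\omega'|,|\omega''|\le\omega/8$. Let $\|\cdot\|_\omega$ be the norm of $L^2(\omega\,dx)$. Since $\bar\psi=0$, we have $\|\psi\|_\omega\le\|\nabla\psi\|_\omega$. Hence
\[
\|\nabla\psi\|_\omega^2=-\int\omega\psi\Delta\psi-\int\omega'\psi\,\p_2\psi\le\|\nabla\psi\|_\omega\|\Delta\psi\|_\omega+\tfrac18\|\nabla\psi\|_\omega^2,
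\]
that is, $\|\nabla\psi\|_\omega\le\frac87\|\Delta\psi\|_\omega$. Therefore
\[
\int\Delta\psi\,\Delta(\omega\psi)=\|\Delta\psi\|_\omega^2+\int(2\omega'\p_2\psi+\omega''\psi)\Delta\psi\ge\Big(1-\frac38\cdot\frac87\Big)\|\Delta\psi\|_\omega^2\ge\frac12\|\Delta\psi\|_\omega^2 .\qedhere
\]
\end{proof}

By \eqref{eq:Echi} with $\chi=1$, a vertical translation achieves the normalization
\begin{equation}\label{eq:normal}
\int(\rho_s-\rho(x,t))\,dx=0\qquad\text{for all }t\ge0 .
\end{equation}

\begin{lem}\label{lem:mass}
Let $\Gamma_0$ be non-flat and assume \eqref{eq:normal}. Then $0<E(t)\le2\pi W(t)^2$. Moreover, there is $\mu\in(0,1]$, depending only on $\Gamma_0$, such that for all $t\ge0$
\[
|\Omega^-(t)\cap\{x_2>0\}|=|\Omega^+(t)\cap\{x_2<0\}|\ge\mu .
\]
\end{lem}
\begin{proof}
By \eqref{eq:normal} the two areas are equal, and $\Gamma_t$ meets $\{x_2=0\}$. So $\rho=\rho_s$ outside a slab of width $W$ containing $\{x_2=0\}$, and \eqref{eq:E} gives the bounds on $E$. If $A(t)$ is the common area, then by Lemma \ref{lem:local}
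\[
4A(t)\ge2\int_{\{\rho\ne\rho_s\}}|\sigma(x_2)|\,dx=E_\sigma(t)\ge E_\sigma(0)>0 .\qedhere
\]
\end{proof}

\section{Growth of the Length or the Curvature}\label{sec:main}

\subsection{Outline of the Argument}
The exponent in \eqref{est:old} arises as $17=15+2$. The key lemma of \cite{GGHSY} amounts to $\delta\gtrsim(L+\calK)^{-15}$, and the energy released while the length is at most $\Lambda$ is $O(\Lambda^2)$. We replace these two numbers by $9$ and $1$.

As in \cite{GGHSY}, we look at a thin column around a vertical ray that the interface cannot cross. There the interface consists of steep strands. Adjacent strands do not intersect and have bounded curvature, so they are nearly parallel. This controls the vertical frequencies of the density in terms of the horizontal ones, and leads to the power $9$. The dissipation found in this way lies above a level which has only a bounded area of light fluid over it. Lemma \ref{lem:local} shows that dissipation of this kind adds up to $O(\Lambda)$.

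\subsection{Notation and Technical Lemmas}\label{subsect:technical}
In this subsection and the next, time is frozen and \eqref{eq:normal} is not imposed. We fix $\Lambda,\kappa\ge1$ and $\mu\in(0,1]$, and consider a $C^2$ interface $\Gamma$ such that
\begin{equation}\label{eq:standing}
L\le\Lambda,\qquad\calK\le\kappa,\qquad\Gamma\cap\big(\{0\}\times(0,\infty)\big)=\varnothing,\qquad|\Omega^-\cap\{x_2>0\}|=\mu .
\end{equation}
The curve meets $\{x_1=0\}$ at a nonpositive height, so $\Omega^-\subset\{x_2<\Lambda\}$. We set
\[
f:=1_{\Omega^-},\qquad s:=\frac{\mu}{12\pi},\qquad r:=\frac{s}{10\kappa},\qquad D:=\int_{\{0<x_2<\Lambda+1\}}|\Delta\psi|^2\,dx .
\]
Note that $5r<s$ and $\kappa r<1/100$. For $y>s$, let $n(y)$ be the number of points of $\Gamma$ on the segment $(-r,r)\times\{y\}$.

\begin{lem}\label{lem:strands}
We have $n\le\Lambda/(2r)$ and $\int_s^\infty n\,dy\le\Lambda$. There is a measurable function $a$ on $(-r,r)\times(s,\infty)$, Lipschitz on each horizontal segment, such that
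\begin{equation}\label{est:a}
|a|\le1,\qquad\int_{-r}^r|\p_1a(x_1,y)|^2\,dx_1\le\frac{9\,n(y)}r,
\end{equation}
and, in the sense of distributions on $(-r,r)\times(s,\infty)$,
\begin{equation}\label{eq:f}
\p_2f=-\p_1(af)+f\,\p_1a .
\end{equation}
\end{lem}
\begin{proof}
Parametrize $\Gamma$ by arclength $\tau$, starting at a point with $|z_1(0)|\le r$ and $z_2(0)=y>s$. For $|\tau|\le5r$ we have $z_2(\tau)>0$, so $z_1(\tau)$ keeps its sign by \eqref{eq:standing}. Taylor's formula at one of the points $\tau=\pm5r$ gives
\[
0<r-5r|\dot z_1(0)|+\tfrac{25}2\kappa r^2 .
\]
Hence $|\dot z_1(\tau)|\le\frac15+\frac92\kappa r\le\frac14$ for $|\tau|\le2r$. This arc is therefore a graph $x_1=g(x_2)$ over a neighborhood of $[y-r,y+r]$, with $|g'|\le1$ and $|g''|\le2^{3/2}\kappa\le1/r$.

Let $g_1,\dots,g_n$ be the graphs through the points of $\Gamma\cap((-r,r)\times\{y\})$, ordered from left to right. Since $\Gamma$ is embedded, the set where two of them agree is open and closed in $[y-r,y+r]$, hence empty. Each graph has length at least $2r$, so $n(y)\le\Lambda/(2r)$. The bound on $\int n$ follows from the area formula.

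The gap $G:=g_{i+1}-g_i$ is positive on $[y-r,y+r]$, with $G(y)<2r$ and $|G''|\le2/r$. Thus $0<G(y)-\tau|G'(y)|+\tau^2/r$ for $0\le\tau\le r$. Taking $\tau=\sqrt{rG(y)/2}$ we obtain Glaeser's inequality \cite{Glaeser} in the form
\[
|G'(y)|^2\le9\,G(y)/r .
\]
Let $a(\cdot,y)$ be the continuous function which equals $g_i'(y)$ at $g_i(y)$, is affine between consecutive points, and is constant beyond the extreme ones. If $n(y)=0$, let $a(\cdot,y)=0$. Each gap contributes $G'(y)^2/G(y)\le9/r$ to the integral in \eqref{est:a}, which proves \eqref{est:a}. Finally, $\nabla f$ is a measure carried by $\Gamma$ and normal to it, while $(a,1)$ is tangent to $\Gamma$. Hence $\p_2f=-a\,\p_1f$, and the product rule on horizontal segments gives \eqref{eq:f}.
\end{proof}

Fix $\zeta_0\in C_c^\infty((-1,1))$ with $0\le\zeta_0\le1$ and $\int\zeta_0=1$. We define
\[
\zeta(x_1):=\zeta_0(x_1/r),\qquad\langle q\rangle:=\frac1r\int_{-r}^r\zeta\,q\,dx_1,\qquad\theta(x_2):=\langle f\rangle\in[0,1].
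\]
Thus $\theta$ is the fraction of light fluid in the column. By \eqref{eq:f}, $r\theta'=\int(\zeta'af+\zeta f\p_1a)\,dx_1$. So $\theta$ is Lipschitz on $(s,\infty)$, and \eqref{est:a} gives
\begin{equation}\label{est:theta}
|\theta'|\le C\sqrt{1+n}\,/\,r .
\end{equation}
We now prove the interpolation inequality. The parameter $\ell$ plays the role of the distance between strands.

\begin{lem}\label{lem:interp}
Let $\eta\in C_c^\infty((s,\Lambda+1))$ with $0\le\eta\le1$, and set
\[
F:=\eta(x_2)\zeta(x_1)(f-\theta),\qquad N:=\int_{\supp\eta}\big(1+n+r^2|\eta'|^2\big)\,dy .
\]
Suppose that $\ell>0$ and $B\ge1$ satisfy
\begin{equation}\label{eq:hyp}
|\eta'|^2+|\eta''|\le\frac B{\ell r},\qquad\ell N\le B\|F\|^2 .
\end{equation}
Then $D\ge c\,\ell^2\|F\|^2$, where $c>0$ depends only on $B$.
\end{lem}
\begin{proof}
We regard $F$ as a $2r$-periodic function of $x_1$, take norms over one period, and use the unitary Fourier transform, with $\xi\in\frac\pi r\mathbb Z\times\R$. By the choice of $\theta$, $\hat F$ vanishes for $\xi_1=0$. For $R\ge1$ let
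\[
\Sigma:=\big\{\xi:\ \pi/r\le|\xi_1|\le R/\ell,\quad\xi_2^2\le R^2|\xi_1|/\ell\big\}.
\]

\noindent\textbf{Step 1: $\hat F$ concentrates on $\Sigma$.} On each horizontal segment $|F|\le1$, and the total variation of $F$ is at most $C(1+n)$. Hence $\|F(\cdot+(\tau,0))-F\|^2\le C|\tau|N$. If $|\xi_1|>R/\ell$, the average of $|e^{i\xi_1\tau}-1|^2$ over $0<\tau<2\ell/R$ is at least $1$. Therefore
\begin{equation}\label{est:high1}
\|\hat F\|^2_{L^2(\{|\xi_1|>R/\ell\})}\le\frac{C\ell N}R\le\frac{CB}R\|F\|^2 .
\end{equation}
Next, \eqref{eq:f} gives $\p_2F=-\p_1(aF)+F_*$, where
\[
F_*:=\eta\zeta'a(f-\theta)+F\p_1a-\eta\zeta\theta'+\eta'\zeta(f-\theta).
\]
By \eqref{est:a}, \eqref{est:theta} and \eqref{eq:hyp}, $\|F_*\|^2\le CN/r\le CB\|F\|^2/(\ell r)$. Moreover $|\xi_2||\hat F|\le|\xi_1||\widehat{aF}|+|\hat F_*|$. On the set $\Sigma':=\{\pi/r\le|\xi_1|\le R/\ell\}\setminus\Sigma$ we have $\xi_1^2/\xi_2^2\le1/R$ and $\xi_2^{-2}\le\ell r/R^2$. Consequently,
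\begin{equation}\label{est:high2}
\|\hat F\|^2_{L^2(\Sigma')}\le\frac2R\|aF\|^2+\frac{2\ell r}{R^2}\|F_*\|^2\le\frac{CB}R\|F\|^2 .
\end{equation}
By \eqref{est:high1} and \eqref{est:high2}, we can fix $R=R(B)$ so that $\|\hat F\|^2_{L^2(\Sigma)}\ge\frac12\|F\|^2$.

\medskip
\noindent\textbf{Step 2: a test function.} Define a smooth real function $\varphi$ by $\hat\varphi=1_\Sigma\hat F/(i\xi_1)$. Then $\int F\,\p_1\varphi\ge\frac12\|F\|^2$, and the definition of $\Sigma$ gives
\begin{equation}\label{est:phi}
\|\varphi\|\le r\|F\|,\qquad\|\p_2\varphi\|\le R\sqrt{r/\ell}\,\|F\|,\qquad\|\p_1^2\varphi\|+\|\p_2^2\varphi\|\le\frac{2R^2}\ell\|F\| .
\end{equation}
To return to the cylinder, set
\[
\calI\varphi:=\int_{-r}^{x_1}\zeta\,\big(\p_1\varphi-\langle\p_1\varphi\rangle\big)\,dx_1' .
\]
This function vanishes near $x_1=\pm r$, and we extend it by zero to $\T\times\R$. Integration by parts gives
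\[
\calI\varphi=\zeta\varphi-\int_{-r}^{x_1}\zeta'\varphi\,dx_1'+\frac1r\Big(\int_{-r}^r\zeta'\varphi\,dx_1'\Big)\int_{-r}^{x_1}\zeta\,dx_1',
\]
so $\calI$ is bounded on $L^2$, uniformly in $r$. It commutes with $\p_2$. Also $\p_1^2\calI\varphi=\zeta\p_1^2\varphi+\zeta'(\p_1\varphi-\langle\p_1\varphi\rangle)$, so that $\|\p_1^2\calI\varphi\|\le C\|\p_1^2\varphi\|$ by Poincar\'e's inequality on $(-r,r)$. For $\Phi:=\eta\,\calI\varphi$, the bounds \eqref{eq:hyp} and \eqref{est:phi} now yield
\[
\|\Delta\Phi\|\le C\Big(\|\p_1^2\varphi\|+\|\p_2^2\varphi\|+\sqrt{\tfrac B{\ell r}}\,\|\p_2\varphi\|+\tfrac B{\ell r}\|\varphi\|\Big)\le\frac{C(B)}\ell\|F\| .
\]
On the other hand, $\int f\,\p_1\Phi=\int\eta\zeta f(\p_1\varphi-\langle\p_1\varphi\rangle)=\int F\,\p_1\varphi$. By \eqref{eq:dual} we conclude that $\|F\|^2\le D^{1/2}\|\Delta\Phi\|\le C(B)D^{1/2}\|F\|/\ell$.
\end{proof}

\subsection{A Key Lemma}
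\begin{lem}[Key Lemma]\label{lem:key}
Under the assumptions \eqref{eq:standing}, we have $D\ge c\,\Lambda^{-5/2}\kappa^{-13/2}$, where $c>0$ depends only on $\mu$.
\end{lem}
\begin{proof}
Constants may depend on $\mu$. It suffices to prove $D\ge c\,r^{13/2}\Lambda^{-5/2}$.

\medskip
\noindent\textbf{Case 1: $\theta\ge1/2$ somewhere in $[2s,\infty)$.}
Since $\theta$ is continuous and vanishes on $[\Lambda,\infty)$, there is $y_1\in[2s,\Lambda]$ with $\theta(y_1)=1/2$. Put $\nu:=\Lambda/r$, so that $1+n\le\nu$. By \eqref{est:theta}, there is a universal $c_1\in(0,1]$ such that
\[
\tfrac14\le\theta\le\tfrac34\quad\text{on }[y_1-h,y_1+h],\qquad h:=c_1r\nu^{-1/2}.
\]
Choose $\eta$ supported in this interval, equal to $1$ on its middle half, with $|\eta'|^2+|\eta''|\le Ch^{-2}$. On the support of $F$ we have $|f-\theta|\ge1/4$, so $\|F\|^2\ge crh$. Also $N\le C\nu h$. Hence \eqref{eq:hyp} holds with $\ell:=r/\nu$ and a universal $B$. Lemma \ref{lem:interp} gives
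\[
D\ge c\,\ell^2rh\ge c\,r^4\nu^{-5/2}=c\,r^{13/2}\Lambda^{-5/2}.
\]

\noindent\textbf{Case 2: $\theta<1/2$ on $[2s,\infty)$.}
Choose $\eta\in C_c^\infty((2s,\Lambda+1))$, equal to $1$ on $[3s,\Lambda]$, with $|\eta'|+|\eta''|\le C$. Then $\int\eta^2f\ge\mu-6\pi s=\mu/2$. We first check that the column receives its share of this area. Let $\beta$ be the average of $\zeta^2$ over $\T$, which is a universal multiple of $r$. Let $V$ be the primitive of $\zeta^2-\beta$ on $\T$ with $V(0)=0$. Then $|V|\le Cr$ and $\|V''\|_{L^2(\T)}\le Cr^{-1/2}$. Applying \eqref{eq:dual} to $\Phi=\eta(x_2)^2V(x_1)$, we get
\[
\int\eta^2\zeta^2f\ge\frac{\beta\mu}2-C\Big(\frac{D\Lambda}r\Big)^{1/2}.
\]
So either $D\ge cr^3/\Lambda$, and we are done, or $\int\eta^2\zeta^2f\ge\beta\mu/4$. In the latter event, $\theta<1/2$ implies $\|F\|^2\ge\frac14\int\eta^2\zeta^2f\ge cr$. Moreover $N\le C\Lambda$ by Lemma \ref{lem:strands}. Thus \eqref{eq:hyp} holds with $\ell:=r/\Lambda$ and $B=B(\mu)$, and
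\[
D\ge c\,r^3\Lambda^{-2}\ge c\,r^{13/2}\Lambda^{-5/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first prove a statement that involves no symmetry.

\begin{prop}\label{prop:general}
Let $\Gamma_0$ be a non-flat $C^{2,\gamma}$ interface and $\Lambda,\kappa\ge1$. Let $\mathcal T$ be the set of times at which $L\le\Lambda$, $\calK\le\kappa$, and some vertical line meets $\Gamma_t$ exactly once. Then $\mathcal T$ has outer measure at most $C_0\Lambda^{7/2}\kappa^{13/2}$, where $C_0$ depends only on $\Gamma_0$.
\end{prop}
\begin{proof}
Assume \eqref{eq:normal} and let $\mu$ be given by Lemma \ref{lem:mass}. By the second reflection in \eqref{eq:reflections}, it suffices to bound the set $\mathcal T'\subset\mathcal T$ of times at which the line can be chosen to meet $\Gamma_t$ at a nonpositive height. Define
\[
m_*:=2+2\pi\int_{-\infty}^0(1+\sigma)\,dy,\qquad\mathcal G(t):=\int_0^{3\Lambda}1_{\{m(y,t)\le m_*\}}\,\p_tm(y,t)\,dy .
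\]
For each $y$, the function $m(y,\cdot)$ is $C^1$, nonnegative and nondecreasing. Hence $\mathcal G\ge0$ and
\begin{equation}\label{est:budget}
\int_0^\infty\mathcal G(t)\,dt\le3\Lambda m_* .
\end{equation}
Let $t\in\mathcal T'$. By Lemma \ref{lem:mass}, there is $b\in[0,\Lambda]$ with $|\Omega^-(t)\cap\{x_2>b\}|=\mu$. Since $\mu\le1$, we have $m(y,t)\le m_*$ for all $y\ge b$. Lemma \ref{lem:local} then gives
\[
\mathcal G(t)\ge\frac14\int|\Delta\psi|^2\int_b^{b+\Lambda+1}\sigma'(x_2-y)\,dy\,dx\ge c\int_{\{b<x_2<b+\Lambda+1\}}|\Delta\psi|^2\,dx .
\]
If we translate the vertical line to $\{x_1=0\}$ and the height $b$ to $0$, then $\Gamma_t$ satisfies \eqref{eq:standing}. So $\mathcal G(t)\ge c\Lambda^{-5/2}\kappa^{-13/2}$ by Lemma \ref{lem:key}. The claim follows from \eqref{est:budget} and Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{est:main} follows from Lemma \ref{lem:axis} and Proposition \ref{prop:general}. For the second assertion take $\Lambda=\kappa=(\eps T/C_0)^{1/10}$; if this number is less than $1$, there is nothing to prove, as $L\ge2\pi$. With $\eps=1/4$ we find in every interval $[T/2,T]$ a time at which $L+\calK\ge(T/4C_0)^{1/10}$. This gives the last assertion.
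\end{proof}

\section{Length and Self-Distance for Arbitrary Data}\label{sec:self}
In this section we prove Theorem \ref{thm:self}. All constants are universal. In the two lemmas, $\Gamma$ is a fixed non-flat $C^1$ interface, translated so that its heights fill $[0,W]$. Note that $0<d\le W/4$. We first show that each fluid crosses the mixing zone through a channel of width comparable to $d$.

\begin{lem}\label{lem:channel}
Each of $\Omega^+$ and $\Omega^-$ contains a path which attains every height in $[W/3,2W/3]$ and stays at distance at least $d/4$ from $\Gamma$.
\end{lem}
\begin{proof}
Choose regular values $y_-\in(W/4,W/3)$ and $y_+\in(2W/3,3W/4)$ of $z_2$, and set $Q:=\T\times[y_-,y_+]$. A lowest and a highest point split $\Gamma$ into two closed arcs $\Gamma^1,\Gamma^2$. Let $d_i:=\dist(\cdot,\Gamma^i)$. We claim that
\begin{equation}\label{est:d12}
d_1+d_2\ge d\quad\text{in }Q .
\end{equation}
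Otherwise, take a point of $Q$ where this fails, and nearest points $x^i\in\Gamma^i$. One arc from $x^1$ to $x^2$ passes through the highest point and the other through the lowest. Both have length at least $W/2-d_1-d_2>W/4$. As $|x^1-x^2|<d$, this contradicts the definition of $d$.

Take a smooth function $g$ with $|g-(d_1-d_2)|<d/4$ on $Q$. By Sard's theorem, choose $\beta\in(-d/4,d/4)$ which is a regular value of $g$ and of $g|_{\p Q}$. By \eqref{est:d12}, $g<\beta$ on $\Gamma^1\cap Q$ and $g>\beta$ on $\Gamma^2\cap Q$. On $Q\cap\{g=\beta\}$ we have $|d_1-d_2|<d/2$, hence $\min(d_1,d_2)>d/4$. Thus each of the sets $Z^\pm:=Q\cap\{g=\beta\}\cap\Omega^\pm$ is a compact one-dimensional manifold, whose boundary is its intersection with $\p Q$.

The curve $\Gamma$ cuts the circle $\{x_2=y_-\}$ into intervals lying alternately in $\Omega^+$ and $\Omega^-$. An odd number of the crossing points belong to $\Gamma^1$. Therefore an odd number of the intervals in $\Omega^+$ have exactly one endpoint on $\Gamma^1$. These intervals contain an odd number of points of $Z^+$, and the others contain an even number. So $Z^+$ has an odd number of boundary points on $\{x_2=y_-\}$, and one of its components joins this circle to $\{x_2=y_+\}$. The same argument applies to $Z^-$.
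\end{proof}

\begin{lem}\label{lem:dissipation}
We have $\delta\ge c\,Wd^2\max\{d,W/L\}^2$.
\end{lem}
\begin{proof}
Let $\rho_\lambda:=j_\lambda*\rho$. Since $\p_1\rho_\lambda=(\Delta j_\lambda)*\Delta\psi$, we have
\begin{equation}\label{est:osc}
\delta\ge c\lambda^4\|\p_1\rho_\lambda\|^2\ge c\lambda^4\int_{W/3}^{2W/3}\big(\osc\rho_\lambda(\cdot,y)\big)^2\,dy .
\end{equation}
For $y\in[W/3,2W/3]$, let $x^\pm$ be points of height $y$ on the two paths of Lemma \ref{lem:channel}. Then $d/2\le|x^+-x^-|\le\pi$, so we may take $\lambda=d/8$. For this choice $\rho_\lambda(x^\pm)=\pm1$, and \eqref{est:osc} gives $\delta\ge cWd^4$.

Now let $\lambda:=W/(24L)\le\min\{1,W/6\}$. It remains to show $\delta\ge cWd^2\lambda^2$ when $d<\lambda$. The path through $x^\pm$ contains a point at distance $id/2$ from $x^\pm$ for each integer $0\le i\le\lambda/(2d)$. The open disks of radius $d/4$ around these points are disjoint and lie in $\Omega^\pm\cap B_{\lambda/2}(x^\pm)$. This set therefore has area at least $c\lambda d$, and
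\[
\rho_\lambda(x^+)\ge-1+cd/\lambda,\qquad\rho_\lambda(x^-)\le1-cd/\lambda .
\]
The $\lambda$-neighborhood of $\Gamma$ is covered by at most $2L/\lambda$ disks of radius $2\lambda$, so its area is at most $8\pi\lambda L=\pi W/3$. The heights whose entire circle lies in this neighborhood thus have measure at most $W/6$. At every other height in $[W/3,2W/3]$, the function $\rho_\lambda$ takes one of the values $\pm1$, and so its oscillation is at least $cd/\lambda$. Inserting this in \eqref{est:osc} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
Assume \eqref{eq:normal}. The function $d(t)$ is lower semicontinuous, hence measurable. By \eqref{eq:E} and Lemmas \ref{lem:mass} and \ref{lem:dissipation},
\[
E'\ge c\,E^{3/2}\,\frac{d^2}{L^2}\qquad\text{and}\qquad E'\ge c\,E^{1/2}d^4 .
\]
The first inequality integrates to $\int_0^\infty(d/L)^2\,dt\le CE(0)^{-1/2}$. The second gives $W(t)\ge cE(t)^{1/2}\ge c\int_0^td^4\,ds$. This proves \eqref{est:self}. Finally, $(L+1/d)^{-4}\le(d/L)^2$ is integrable in time, so $L+1/d$ cannot be $O(t^{1/4})$.
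\end{proof}

\section{Generic Growth of the Length}\label{sec:generic}
In this section we prove Theorem \ref{thm:generic}; the normalization \eqref{eq:normal} is not imposed. We show that a solution with bounded energy converges to a stratified state, and that every such state has an unstable mode. We then show that this mode can be excited, at any late time, by an arbitrarily small smooth perturbation of the initial curve. We write $E_\infty:=\lim_{t\to\infty}E(t)$.

\subsection{Solutions with Bounded Energy}
\begin{lem}\label{lem:limit}
Suppose $E_\infty<\infty$. There is a function $\rho_\infty(x_2)$ with
\begin{equation}\label{eq:profile}
|\rho_\infty|\le1,\qquad\rho_\infty-\rho_s\in L^2,
\end{equation}
and a universal constant $C$ such that the following holds. If $E_\infty-E(T)\le\eps\le1$, then $\|\rho(t)-\rho_\infty\|_{H^{-4}}\le C\sqrt\eps$ for all $t\ge T$.
\end{lem}
\begin{proof}
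By Plancherel's theorem, $\|\rho-\bar\rho\|_{H^{-2}}\le\sqrt\delta$ and $\|\p_t\rho\|_{H^{-1}}\le\|u\|\le\sqrt\delta$. For $t\ge T$, pick $t'\in[t,t+1]$ with $\delta(t')\le\eps$. Then $\|\rho(t)-\rho(t')\|_{H^{-1}}\le\sqrt\eps$, and so $\|\rho(t)-\bar\rho(t)\|_{H^{-2}}\le2\sqrt\eps$.

For $\chi\in C_c^\infty(\R)$, \eqref{eq:Echi} gives $|E_\chi'|\le C\|\chi\|_{C^3}\delta\le C\|\chi\|_{H^4}\delta$. Hence $\|\p_t\bar\rho\|_{H^{-4}}\le C\delta$. It follows that $\bar\rho(t)$ has a limit $\rho_\infty$, with $\|\bar\rho(t)-\rho_\infty\|_{H^{-4}}\le C\eps$ for $t\ge T$. Finally, \eqref{eq:E} gives $\|\rho-\rho_s\|^2\le16\pi+2E_\infty$, and \eqref{eq:profile} follows.
\end{proof}

\subsection{Instability of Stratified States}
We fix a profile $\rho_\infty(x_2)$ satisfying \eqref{eq:profile}; constants may depend on it. Let
\[
\calH:=\{\nabla^\perp\phi:\ \phi\in H^1,\ \bar\phi=0\}\subset L^2,\qquad\calH_1:=\calH\cap H^1,\qquad\calM v:=-\calU\dv(\rho_\infty v).
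\]
The operator $\calM$ governs the linearized evolution of the velocity.

\begin{lem}\label{lem:eigen}
The operator $\calM$ is compact on $\calH$. There are $\lambda_*>0$ and $w\in\calH_1$ with $\|w\|=1$ and $\calM w=\lambda_*w$.
\end{lem}
\begin{proof}
Write $\rho_\infty=\sigma+q$, so that $\calM v=-\calU(\dv(qv)+\sigma'v_2)$, with $q,\sigma'\in L^4$. Multiplication by an $L^4$ function is compact from $H^1$ to $L^2$, by approximation with $C_c^\infty$ functions. By duality it is compact from $L^2$ to $H^{-1}$. Hence $\calM$ is compact on both $\calH$ and $\calH_1$. For $v,\tilde v\in\calH_1$,
\[
\int\nabla\calM v:\nabla\tilde v=-\int\rho_\infty\,v\cdot\nabla\tilde v_2=-\int\rho_\infty\,\p_2(v_2\tilde v_2).
\]
So $\calM$ is self-adjoint on $\calH_1$ for the inner product $\int\nabla v:\nabla\tilde v$. Take $v=\tilde v=\nabla^\perp(\chi(x_2/R)\sin x_1)$, where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. The right-hand side equals $-\pi\int_\R\rho_\infty(Ry)(\chi^2)'(y)\,dy$, which tends to $2\pi$ as $R\to\infty$. The spectral theorem now provides a positive eigenvalue.
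\end{proof}

The next lemma says that two solutions which both stay near $\rho_\infty$ cannot differ by a small displacement along $w$.

\begin{lem}\label{lem:cone}
There is $\eps_0>0$ with the following property. If two solutions $\rho,\tilde\rho$ stay within $H^{-4}$-distance $\eps_0$ of $\rho_\infty$ for all $t\ge T$, then
\[
\big\|\tau^{-1}\big(\tilde\rho(T)-\rho(T)\big)+\dv(\rho(T)w)\big\|_{H^{-1}}\ge\eps_0\qquad\text{for all }\tau>0 .
\]
\end{lem}
\begin{proof}
We may assume $T=0$. Let $\eps\in(0,1)$ be a small number, fixed below. We claim that if $\eps_0\le\eps$ is small enough, then for all $t\ge0$ and $v\in H^1$
\begin{equation}\label{est:small}
\|u\|_{W^{1,\infty}}\le\eps,\qquad\|qv\|_{H^{-1}}\le\eps\|v\|_{H^1}\quad\text{for }q\in\{\rho-\rho_\infty,\ \tilde\rho-\rho_\infty\}.
\end{equation}
Indeed, $u=\calU(\rho-\rho_\infty)$. Splitting $u=j_\lambda*u+(u-j_\lambda*u)$ and using Lemma \ref{lem:velocity}, we get $\|u\|_{W^{1,\infty}}\le C_\lambda\eps_0+C\lambda^{1/2}$. Similarly, for $\varphi\in H^1$,
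\[
\Big|\int qv\varphi\Big|\le\|j_\lambda*q\|_{L^\infty}\|v\varphi\|_{L^1}+2\lambda\|\nabla(v\varphi)\|_{L^1}\le(C_\lambda\eps_0+C\lambda)\|v\|_{H^1}\|\varphi\|_{H^1}.
\]
Choosing first $\lambda$ and then $\eps_0$ proves \eqref{est:small}.

Let $\vartheta:=\tilde\rho-\rho$ and $v:=\calU\vartheta$, so that $\|v\|_{H^1}\le C\|\vartheta\|_{H^{-1}}$. By \eqref{eq:diff} and \eqref{est:small},
\[
\p_tv=\calM v+\calR,\qquad\calR:=-\calU\dv\big(u\vartheta+(\tilde\rho-\rho_\infty)v\big),\qquad\|\calR\|\le C\eps\|\vartheta\|_{H^{-1}} .
\]
Since $\calM$ is compact, there is $\beta\in(0,\lambda_*)$ such that no point of its spectrum has real part $\beta$. Let $P$ be the spectral projection onto the part of the spectrum to the right of $\beta$. Then $Pw=w$, and for some $\nu>0$ and all $t\ge0$,
\[
\|e^{-t\calM}P\|_{\calH\to\calH}\le Ce^{-(\beta+\nu)t},\qquad\|e^{t\calM}(I-P)\|_{\calH\to\calH}\le Ce^{(\beta-\nu)t}.
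\]
The interfaces move with bounded speed, so $\|\vartheta(t)\|=O(\sqrt{1+t})$. Hence $A:=\sup_{t\ge0}e^{-\beta t}\|\vartheta(t)\|_{H^{-1}}$ is finite, and $e^{-t\calM}Pv(t)\to0$. Therefore
\begin{equation}\label{est:P}
\|Pv(t)\|=\Big\|\int_t^\infty e^{(t-s)\calM}P\calR(s)\,ds\Big\|\le C\eps Ae^{\beta t}.
\end{equation}
Duhamel's formula from time $0$ gives $\|(I-P)v(t)\|\le C(\|\vartheta(0)\|_{H^{-1}}+\eps A)e^{\beta t}$. By \eqref{est:S}, \eqref{eq:duhamel} and \eqref{est:small},
\[
\|\vartheta(t)\|_{H^{-1}}\le e^{\eps t}\|\vartheta(0)\|_{H^{-1}}+\int_0^te^{\eps(t-s)}\|v(s)\|\,ds .
\]
For $\eps\le\beta/2$ these three bounds imply $A\le C\|\vartheta(0)\|_{H^{-1}}+C\eps A$. For small $\eps$ we absorb the last term, and \eqref{est:P} yields
\begin{equation}\label{est:cone}
\|Pv(0)\|\le C\eps\|\vartheta(0)\|_{H^{-1}} .
\end{equation}
Suppose now that $\tau^{-1}\vartheta(0)=-\dv(\rho(0)w)+e$ with $\|e\|_{H^{-1}}<\eps_0$. Then $\|\vartheta(0)\|_{H^{-1}}\le2\tau$, and
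\[
\tau^{-1}v(0)=\lambda_*w-\calU\dv\big((\rho(0)-\rho_\infty)w\big)+\calU e .
\]
The last two terms have $L^2$ norm at most $C\eps$. Applying $P$ and using \eqref{est:cone}, we find $\lambda_*\le C\eps$. As $C$ does not depend on $\eps$, this is false once $\eps$ is small.
\end{proof}

\subsection{Perturbation of the Initial Curve}
\begin{lem}\label{lem:reach}
Let $z_0\in\calX$ generate the solution $\rho$, and let $T,\eps_0>0$ and $w\in\calH$. There are curves $z_0^\tau\in\calX$, converging to $z_0$ in $\calX$ as $\tau\to0^+$, whose solutions satisfy
\[
\limsup_{\tau\to0^+}\big\|\tau^{-1}\big(\rho^\tau(T)-\rho(T)\big)+\dv(\rho(T)w)\big\|_{H^{-1}}<\eps_0 .
\]
\end{lem}
\begin{proof}
Define $J_t\phi:=-\dv(\rho(t)\nabla^\perp\phi)$. This operator maps $H^1$ to $H^{-1}$ with norm at most $1$, and is strongly continuous in $t$. The integral $\int\rho\,\nabla^\perp\phi\cdot\nabla\varphi$ does not change when $\rho,\phi,\varphi$ are composed with the same flow map. Hence
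\begin{equation}\label{eq:intertwine}
S(t,s)J_s=J_tS(t,s).
\end{equation}
Consider the linear equation
\[
\phi(t)=S(t,0)\phi(0)+\int_0^tS(t,s)\Delta^{-2}\p_1J_s\phi(s)\,ds .
\]
For the unknown $S(0,t)\phi(t)$, it is an ordinary differential equation in $H^1$ with a bounded, strongly continuous generator. It can be solved forward and backward, so $\phi(0)\mapsto\phi(T)$ is an isomorphism of $H^1$. By density, we can choose $\phi(0)\in C_c^\infty$ such that $\|\nabla^\perp\phi(T)-w\|<\eps_0$. Set $\vartheta^0(t):=J_t\phi(t)$. Then $\|\vartheta^0(T)+\dv(\rho(T)w)\|_{H^{-1}}<\eps_0$, and by \eqref{eq:intertwine}
\begin{equation}\label{eq:linear}
\vartheta^0(t)=S(t,0)\vartheta^0(0)-\int_0^tS(t,s)\dv(\rho\,\calU\vartheta^0)(s)\,ds .
\end{equation}

Let $Y_\tau$ be the flow of the smooth field $\nabla^\perp\phi(0)$, and put $z_0^\tau:=Y_\tau\circ z_0$. Then $z_0^\tau\to z_0$ in $\calX$. It remains to show that $e^\tau:=\tau^{-1}(\rho^\tau-\rho)-\vartheta^0$ tends to zero in $H^{-1}$ at time $T$. At time $0$ we have $\rho^\tau(0)=\rho(0)\circ Y_{-\tau}$, so
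\[
e^\tau(0)=-\frac1\tau\int_0^\tau\dv\big((\rho^{\tau'}(0)-\rho(0))\nabla^\perp\phi(0)\big)\,d\tau'\longrightarrow0\quad\text{in }H^{-1}.
\]
Comparing \eqref{eq:duhamel} with \eqref{eq:linear} and applying Gr\"onwall's inequality, we obtain
\[
\|e^\tau(T)\|_{H^{-1}}\le C_T\|e^\tau(0)\|_{H^{-1}}+C_T\int_0^T\|(\rho^\tau-\rho)\,\calU\vartheta^0\|\,dt .
\]
By \eqref{est:stability}, $\rho^\tau(t)\to\rho(t)$ weakly-$*$ in $L^\infty$ for each $t$. Since both densities take the values $\pm1$, the function $(\rho^\tau-\rho)^2=2\rho(\rho-\rho^\tau)$ also tends to zero weakly-$*$. So the integrand tends to zero for each $t$, and dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
\begin{proof}
Write $\rho(t;z)$ and $E(t;z)$ for the solution with initial curve $z\in\calX$ and its energy. The map $z\mapsto\rho(0;z)-\rho_s$ is continuous into $L^2$. By \eqref{est:stability}, $z\mapsto\rho(t;z)-\rho_s$ is continuous into $H^{-1}$ for each $t$. By Lemma \ref{lem:velocity}, the supports of these functions are bounded locally uniformly in $z$. Hence $E(t;\cdot)$ is continuous, and the sets
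\[
\mathcal B_N:=\{z\in\calX:\ E_\infty(z)\le N\},\qquad N\in\mathbb N,
\]
are closed. We claim that they have empty interior.

Suppose that $\mathcal B_N$ contains a nonempty open set $U$. On the Baire space $U$, the function $E_\infty$ is a finite pointwise limit of continuous functions, so it has a point of continuity $z_0$. Let $\rho_\infty$ be the limit of $\rho(\cdot\,;z_0)$ from Lemma \ref{lem:limit}, and let $w$ and $\eps_0$ be given by Lemmas \ref{lem:eigen} and \ref{lem:cone}. Given $\eps\in(0,1)$, choose $T>0$ with $E_\infty(z_0)-E(T;z_0)<\eps$. For all $z$ in a neighborhood $U'\subset U$ of $z_0$, we then have
\[
E_\infty(z)-E(T;z)<\eps,\qquad\|\rho(T;z)-\rho(T;z_0)\|_{H^{-4}}<\eps .
\]
Applying Lemma \ref{lem:limit} to $z$ and to $z_0$, we get for all $z\in U'$ and $t\ge T$
\[
\|\rho(t;z)-\rho_\infty\|_{H^{-4}}\le\|\rho(t;z)-\rho(T;z)\|_{H^{-4}}+\eps+\|\rho(T;z_0)-\rho_\infty\|_{H^{-4}}\le C\sqrt\eps .
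\]
Fix $\eps$ so that $C\sqrt\eps\le\eps_0$. For small $\tau$, the curves $z_0^\tau$ of Lemma \ref{lem:reach} lie in $U'$, and the pair $\rho(\cdot\,;z_0)$, $\rho(\cdot\,;z_0^\tau)$ contradicts Lemma \ref{lem:cone}. This proves the claim.

By Baire's theorem, $\{E_\infty=\infty\}=\calX\setminus\bigcup_N\mathcal B_N$ is a dense $G_\delta$ set. A vertical translation leaves $\delta$ unchanged, so it changes $E$ only by a constant. Hence Lemma \ref{lem:mass} shows that $W(t)\to\infty$ for every datum in this set, and $L(t)\ge2W(t)\to\infty$.
\end{proof}

\end{document}
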